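# A short proof of the classification of chain-transitive partially hyperbolic diffeomorphisms in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fenley and Potrie proved that a chain-transitive partially hyperbolic diffeomorphism of a closed 3-manifold whose fundamental group has exponential growth is a collapsed Anosov flow. We give a short proof, with no orientability assumption. The Anosov flow is obtained from the Burago–Ivanov foliations using only classical foliation theory and the theorems of Hölder and Solodov.

## 1. Introduction

Let $M$ be a closed connected 3-manifold. A $C^1$ diffeomorphism $f$ of $M$ is *partially hyperbolic* if it has a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. We use a metric in which contraction and expansion hold in one step. The bundles $E^s$ and $E^u$ integrate uniquely to foliations with no closed leaves. The map is *chain-transitive* if no open set $U\ne\emptyset,M$ satisfies $f(\overline U)\subset U$.

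A *topological Anosov flow* is a flow tangent to a continuous nonvanishing vector field and to two transverse foliations, called weak stable and weak unstable. Orbits in a weak stable leaf are forward asymptotic, and distinct local orbits in it separate by a uniform amount in backward time. The same holds for weak unstable leaves with time reversed.

**Theorem A** (Fenley–Potrie [FP]). *Let $f$ be a chain-transitive partially hyperbolic diffeomorphism of $M$, and suppose that $\pi_1(M)$ has exponential growth. Then $f$ is a collapsed Anosov flow. That is, there are*

- *a topological Anosov flow $\phi$ on $M$,*
- *a homeomorphism $\beta$ sending oriented orbits of $\phi$ to oriented orbits, and*
- *a continuous map $h$, homotopic to the identity and $C^1$ along orbits, with derivative in $E^c\setminus\{0\}$,*

*such that $f\circ h=h\circ\beta$. Moreover, $h$ maps weak leaves into leaves of $f$-invariant branching foliations.*

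### Previous work

The problem goes back to Pujals and to Bonatti–Wilkinson [BW]. It took its present form in [BFP], after the examples of [BGHP]. It was solved for solvable fundamental groups in [HP], for hyperbolic manifolds in [FP2], and for unit tangent bundles in [FP3].

The only general proof I know is that of [FP]. Its core is a structure theorem for transverse foliations with Gromov hyperbolic leaves, which implies that the space of center leaves is Hausdorff. That proof uses landing of rays, visual measure, a separate analysis of disconnected intersections starting from [BaFP], and a division into Seifert, hyperbolic and toroidal manifolds. The main theorem of [FP1] and Theorem D of [BFP] then produce the flow, and [HP] covers the solvable case. An extension without chain transitivity has been announced by Fenley, Hammerlindl and Potrie (see [FP, FU]).

### What is new

The statement is not new, but the proof is. It uses none of the results just listed. It rests on three observations.

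1. The absence of closed stable and unstable leaves is used at the start, as a simple *non-nesting* property. This replaces the construction of Reeb surfaces.
2. By minimality, a non-separated pair of center leaves would appear in every large leafwise ball. The region between such a pair contains no other such pair, so it is thin. This replaces the analysis at infinity.
3. Once the space of center leaves is Hausdorff, minimality gives the Anosov property directly, except in two algebraic situations that are easily excluded.

Hyperbolic geometry appears only in §6, through a standard fact about Anosov flows. We neither use nor reprove Theorem B of [FP], which concerns more general pairs of foliations.

Several ideas come from [FP]: aiming at the Hausdorff property, comparing returns of a ray by quadrants, combining simultaneous returns with Hölder's theorem, and removing orientations through uniqueness of branching foliations. The configuration in Lemma 3.2 is the double non-separation of [BaFP, FP]. Proposition 3.3 is a form of the pushing property of [FP1]. Lemma 5.2 follows known arguments, as in [BFFP].

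### Classical tools

The following facts hold for co-oriented $C^0$ foliations of closed 3-manifolds; see [CC, HH], and also [Bo] for (F2).

- **(F1)** (Novikov) Suppose there are no Reeb components or sphere leaves. Then lifted leaves are properly embedded planes, and a transversal in $\widetilde M$ meets each at most once.
- **(F2)** The union of the compact leaves is closed (Haefliger), and there are only finitely many other minimal sets.
- **(F3)** If there is no holonomy and no sphere leaf, the lifted leaf space is $\mathbb R$.

In (F1), and for any foliation of the plane, the leaf space is a simply connected 1-manifold, possibly non-Hausdorff. Two open intervals in it meet in an interval or not at all.

We also use two theorems on groups of increasing homeomorphisms of $\mathbb R$ [G, §6].

- **Hölder.** A group acting freely is abelian.
- **Solodov.** Suppose that the action is minimal, that every nontrivial element has at most one fixed point, and that some element has exactly one. Then the group is topologically conjugate to a nonabelian group of affine maps.

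Two further inputs are stated where they are needed: the Burago–Ivanov theorem in §5, and fact (Q) in §6.

## 2. Pairs of minimal foliations

In §§2–4, $M$ is oriented, and $\mathcal F^u,\mathcal F^s$ are transverse, co-oriented, minimal foliations with $C^1$ leaves tangent to continuous plane fields.

We work in $\widetilde M$, with deck group $G$. A *translate* is an image under $G$. Lifted leaves are called *$u$-leaves* and *$s$-leaves*, and their leaf spaces are $\mathcal L^u$ and $\mathcal L^s$. A *line* is a component of the intersection of a $u$-leaf and an $s$-leaf. Lines are properly embedded, and they are the orbits of a unit speed flow $\phi$.

The leaves in $M$ are noncompact surfaces, so the stabilizer of a leaf is a free group. Minimality and compactness give:

**(M)** Given a nonempty open set, or an open transversal, every sufficiently large ball in a leaf meets one of its translates.

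This applies to half-planes in the following situation. If $g\neq1$ preserves a leaf and a properly embedded curve in it, then the curve is compact modulo $g$ and its two sides are not. So both sides contain arbitrarily large balls.

The *non-nesting* property, for a fixed $\varepsilon\in(0,1/10)$, is:

**(N)** Let $c,c'$ be arcs of lines in a common leaf, with $\varepsilon$-close initial points and $\varepsilon$-close terminal points. Then no translate of $c$ lies in $c'$ at distance greater than $1$ from the endpoints of $c'$.

**Theorem 1.** *If (N) holds, the space of lines in each leaf is Hausdorff.*

**Theorem 2.** *If the space of lines in each leaf is Hausdorff, then one of the following holds.*

- **(a)** *Up to reversing time, $\phi$ is a topological Anosov flow with weak stable foliation $\mathcal F^s$ and weak unstable foliation $\mathcal F^u$.*
- **(b)** *$G$ is virtually nilpotent.*
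- **(c)** *Both leaf spaces can be identified with $\mathbb R$ so that $G$ acts on them by the same affine maps, these include a dense group of translations, and $a\in\mathcal L^u$ meets $b\in\mathcal L^s$ exactly when $a<b$.*

## 3. Proof of Theorem 1

A *section* is a small open disc $R$ transverse to $\phi$, of diameter less than $\varepsilon$, which the two foliations identify with a product of intervals $I_R\times J_R\subset\mathcal L^u\times\mathcal L^s$. We write $R(a,b)$ for its point on $a\cap b$. A line meets a section at most once. For two sections, put

$$H(R,R')=\{(a,b)\in (I_R\cap I_{R'})\times(J_R\cap J_{R'}) : R(a,b)\text{ and }R'(a,b)\text{ lie on one line}\}.$$

This set is open, and the flow time from $R$ to $R'$ is continuous on it. Each slice $H_a=\{b:(a,b)\in H\}$ is an interval or empty, because it is the intersection of two intervals in the space of lines of the plane $a$. The same holds for the slices with $b$ fixed.

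### Hairpins

Choose real coordinates on $I_R$ and $J_R$, reversing co-orientations if convenient. Let $Q$ be $[0,1]^2$ or $\{0\}\times[0,1]$. Suppose that:

- for each $z\in Q\setminus\{0\}$, an arc $c(z)$ runs forward along a line from $R(z)$ to $R'$;
- as $z\to0$, its terminal point converges to a point off the line of $R(0)$.

Then the length of $c(z)$ tends to infinity as $z\to0$. Let $r=c(0)$ be the forward ray from $R(0)$. We call $V=\bigcup_{z\in Q}c(z)$ a *hairpin family*, and we say that the points of $c(z)$ have *coordinate* $z$. Property (N) gives:

**(N′)** If $z,z'\in Q\setminus\{0\}$ lie on a common leaf and $gc(z)$ meets $c(z')$, then $gc(z)$ comes within distance $1$ of $R\cup R'$.

Call a path *monotone* if its projections to both leaf spaces are nondecreasing. When $Q$ is a segment, we also require it to lie in a $u$-leaf.

**Lemma 3.1.** *Let $0<\delta<1$. Every monotone path of diameter at most $1$ that starts far enough along $r$ lies in $V$, with coordinates less than $\delta$.*

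*Proof.* Let $C$ be the union of $\overline R$, $\overline{R'}$ and the arcs $c(z)$ for which some entry of $z$ is at least $\delta$. This set is compact, so the path misses it.

By continuity of the flow, a monotone path at a point of $V\setminus C$ remains in $V$ for a short time. It cannot leave $V$ in a limit either. While its coordinate is $0$, it lies in the closed set $r$. Once its coordinate is some $z\neq0$, it lies in the compact set $\bigcup_{z'\ge z}c(z')$. ∎

### The set $H$ is a product

**Lemma 3.2.** *Let $Q\subset(I_R\cap I_{R'})\times(J_R\cap J_{R'})$ be a nondegenerate compact rectangle. If $H(R,R')$ contains $Q$ minus one vertex, then it contains that vertex.*

*Proof.* Suppose not. After shrinking $Q$ and perhaps reversing orientations, we obtain a hairpin family $V$ over $Q=[0,1]^2$.

By compactness of $M$, there are points $x_n\to\infty$ on $r$, elements $\gamma_n\in G$ and a section $S$ such that the points $\gamma_nx_n=S(\xi_n,\eta_n)$ converge in $S$. Choose $\xi\in I_S$ and $\eta\in J_S$ greater than all the $\xi_n$ and $\eta_n$ respectively. By Lemma 3.1, the rectangles

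$$P_n=\gamma_n^{-1}S\big([\xi_n,\xi]\times[\eta_n,\eta]\big)$$

lie in $V$ for large $n$, and their coordinates tend uniformly to $0$.

*We may assume that one of the sequences $(\xi_n)$, $(\eta_n)$ is nonincreasing.* If no subsequence has this property, pass to one along which both increase strictly. For $m>n$, the point $\gamma_n^{-1}\gamma_mx_m\in P_n$ then has a coordinate $z_{nm}$ with positive entries. For fixed $n$ these coordinates stay away from $0$, so the arcs $c(z_{nm})$ have bounded length.

Choose $m=m(n)$ so large that $\gamma_m^{-1}\gamma_nc(z_{nm})$, which contains $x_m$, lies in $r$ beyond $x_n$. Its initial point is a translate of $R(z_{nm})$, and $z_{nm}\to0$ as $n\to\infty$. Start again with these initial points and with $S=R$. A subsequence now has decreasing coordinates.

By symmetry, assume that $(\xi_n)$ is nonincreasing. Write $\gamma_n^{-1}[\xi_n,\xi]=[0,a_n]$. Fix a large $n$, take $m\gg n$, and put $g=\gamma_m^{-1}\gamma_n$. Then

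$$g[0,a_n]\subset[0,a_m]\subset[0,a_n],$$

so $g$ fixes some $u$-leaf $a\in[0,a_n]$.

The point $y=\gamma_n^{-1}S(\gamma_na,\eta)$ lies in $P_n$, and $gy$ lies in $P_m$. Their coordinates are $z=(a,\gamma_n^{-1}\eta)$ and $z'=(a,\gamma_m^{-1}\eta)$, both nonzero. Thus $gc(z)$ meets $c(z')$. The length of $c(z)$ is bounded independently of $m$, and $gy$ is close to $x_m$. Hence $gc(z)$ is far from $R\cup R'$, contradicting (N′). ∎

**Proposition 3.3.** *The set $H=H(R,R')$ is either empty or all of $(I_R\cap I_{R'})\times(J_R\cap J_{R'})$.*

*Proof.* We show that $H_a$ is locally constant in $a\in I_R\cap I_{R'}$. Together with the symmetric statement, this suffices.

*Slices that meet are equal.* Let $a\ne a'$, $b\in H_a\cap H_{a'}$ and $b'\in H_a\setminus\{b\}$. Consider the rectangle with opposite vertices $(a,b)$ and $(a',b')$. Its two sides through $(a,b)$ lie in $H$. If it had a point outside $H$, a nearest such point to $(a,b)$ would contradict Lemma 3.2. So $b'\in H_{a'}$. Since $H$ is open, $H_a$ is therefore locally constant wherever it is nonempty.

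*Empty slices persist.* Suppose $H_a=\emptyset$. Since the plane $a$ is connected, there is a chain of sections $R=R_0,\dots,R_k=R'$ with every $H(R_i,R_{i+1})_a$ nonempty. Take a shortest chain; then $k\ge2$.

For $0<i<k$, the open intervals $H(R_{i-1},R_i)_a$ and $H(R_i,R_{i+1})_a$ are disjoint, since otherwise $R_i$ could be omitted. Choose $b_i\in J_{R_i}$ separating them. By the first part, all these intervals are unchanged when $a$ is replaced by a nearby leaf $a'$.

In the plane $a'$, let $\sigma_i=R_i\cap a'$, and let $m_i$ be the line through $R_i(a',b_i)$. It misses $\sigma_{i-1}$ and $\sigma_{i+1}$ and separates them. Let $\Pi_i$ be the side of $m_i$ containing $\sigma_{i+1}$. Then $m_{i+1}\subset\Pi_i$, while $m_i$ misses $\Pi_{i+1}$. Hence $\Pi_{i+1}\subset\Pi_i$. It follows that $m_1$ separates $\sigma_0$ from $\sigma_k$, so $H_{a'}=\emptyset$. ∎

### Broken lines

A *$u$-break* is a pair of points $(p,q)$ on distinct lines of a $u$-leaf $L$ which is a limit of pairs $(p_n,\phi_{t_n}p_n)$ in $L$ with $t_n>0$. We then call the line of $p$ *$u$-broken*. We define $s$-breaks in the same way.

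Necessarily $t_n\to\infty$, so $p$ and $q$ may be slid along their lines. No transversal in $L$ meets both lines. Any two non-separated lines in a leaf give a break, in one order or the other. By symmetry, Theorem 1 will follow if no line is $u$-broken.

**Lemma 3.4.** *Let $(p,q)$ be a $u$-break, let $E,E'$ be the $s$-leaves of $p,q$, and let $R\ni p$ and $R'\ni q$ be disjoint sections. Then:*

1. *$E\neq E'$, and these leaves are endpoints of $J_R\cap J_{R'}$ in $J_R$ and in $J_{R'}$ respectively.*
2. *For all $a\in I_R\cap I_{R'}$ and $b\in J_R\cap J_{R'}$, a line runs forward from $R(a,b)$ to $R'(a,b)$.*
3. *For all such $a$, the pair $(R(a,E),R'(a,E'))$ is a $u$-break.*

*Proof.* The set $H$ is nonempty, so it is the full product. The flow time is nowhere zero on this connected set, so it is positive. This is (2).

The $s$-leaves of the $p_n$ converge to $E$ in $J_R$ and to $E'$ in $J_{R'}$. If either limit were in $J_R\cap J_{R'}$, then $E=E'$, and (2) would put $p$ and $q$ on one line. This gives (1). Letting $b$ tend to this endpoint in (2) gives (3). ∎

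In particular, a break gives a hairpin family over a segment.

**Lemma 3.5.** *The set $X_E$ of $u$-broken lines in an $s$-leaf $E$ is open in the space of lines of $E$, and it is Hausdorff. No $g\neq1$ fixes a $u$-broken line.*

*Proof.* Openness is Lemma 3.4(3).

Of two non-separated lines in $E$, one is $s$-broken. So for the Hausdorff property it suffices to show that no line is both $u$-broken and $s$-broken.

Suppose that $(p,q)$ is a $u$-break and $(p,q')$ is an $s$-break, with $p\in E$. Then $q\notin E$ and $q'\in E$, so we can choose disjoint sections $R,R',R''$ through $p,q,q'$. For $(a,b)$ in a small open quadrant at $p$, the forward ray from $R(a,b)$ meets both $R'$ and $R''$. By connectedness it always meets them in the same order, say $R'$ first.

Fix $a$ and let $b\to E$. The arcs from $R(a,b)$ to $R''(a,b)$ converge to a compact arc in $E$. But they contain the points $R'(a,b)$, whose limit lies outside $E$ by Lemma 3.4(1). This is a contradiction, and the other order is symmetric.

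Finally, suppose that $g\neq1$ fixes a $u$-broken line. We may assume that it moves the line forward. Take the associated hairpin family over a segment $Q$. For large $k$, the path $g^kR(Q)$ is monotone and starts far along $r$. By Lemma 3.1, $g^kc(0,1)$ meets some $c(z')$ with $z'\ne0$. It is far from $R\cup R'$, contradicting (N′). ∎

**Lemma 3.6.** *If $\ell$ is $u$-broken, there are distinct $\gamma_n\in G$ such that the lines $\gamma_n\ell$ lie in a single $s$-leaf and converge there to a $u$-broken line.*

*Proof.* Let $V=\bigcup_{b\in[0,1]}c(b)$ be the hairpin family of a break $(p,q)$, with $p\in\ell$, in the $u$-leaf $L$. Distances in this proof are measured within leaves.

By Lemma 3.4(3), breaks of bounded diameter occur along an open transversal. By (M), there is therefore $K$ such that every $K$-ball in a $u$-leaf contains a break. All the lines meeting $V$ cross one transversal. Hence **$V$ contains no $K$-ball**.

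Let $Y$ be the set of limit points of the arcs $c(b)$ as $b\to0$, and put $Y'=Y\setminus\ell$. Each pair in $\ell\times Y'$ is a break. In particular $Y'$ does not accumulate on $\ell$, so it is closed. Outside a compact set, the frontier of $V$ in $L$ lies in $Y$.

For small $b$, the arc $c(b)$ starts closer to $\ell$ than to $Y'$, and it ends closer to $Y'$. So it contains a point $w_b$ equidistant from the two. These points go to infinity as $b\to0$, because a limit point would belong to both $\ell$ and $Y'$. The $K$-ball about $w_b$ leaves $V$, so for small $b$ it meets $Y$. We thus obtain points $x_n\in\ell$ and $y_n\in Y'$, going to infinity, with $d(x_n,y_n)\le2K$.

Pass to a subsequence and choose distinct $\gamma_n$ with $\gamma_nx_n\to x$ and $\gamma_ny_n\to y$. The points $x$ and $y$ lie in one $u$-leaf. They are distinct, since no transversal meets both lines of a break. Take disjoint sections $S\ni x$ and $S'\ni y$, and slide $\gamma_nx_n$ and $\gamma_ny_n$ into them.

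By Lemma 3.4(1), the $s$-leaf of $\gamma_nx_n$ is one of the at most two endpoints of $J_S\cap J_{S'}$ in $J_S$. So for large $n$ it is the $s$-leaf of $x$. By Lemma 3.4(3), the line of $x$ is $u$-broken. ∎

*Proof of Theorem 1.* Suppose that $\ell$ is $u$-broken, and take $\gamma_n\ell\to m$ in $X_E$ as in Lemma 3.6. By Lemma 3.5, the component $\Theta$ of $X_E$ containing $m$ is homeomorphic to $\mathbb R$, and its stabilizer acts freely on it.

This stabilizer is abelian by Hölder's theorem. It is also a subgroup of the free group $\operatorname{Stab}(E)$, so it is cyclic. Its orbits in $\Theta$ therefore have no accumulation points. But for large $n$, the lines $\gamma_n\ell$ are distinct points of one orbit, and they converge to $m$. ∎

## 4. Proof of Theorem 2

The lines of a $u$-leaf $L$ now correspond bijectively to an open interval $J(L)\subset\mathcal L^s$, and the flow makes $L$ a trivial $\mathbb R$-bundle over $J(L)$. Similarly, an $s$-leaf $E$ determines an interval $I(E)\subset\mathcal L^u$. The space of all lines is the open set of intersecting pairs in $\mathcal L^u\times\mathcal L^s$.

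### Case I: some $g\in G$ fixes some lines but not all

We prove (a). Some leaf contains both a fixed line and a non-fixed line. By symmetry, suppose that it is an $s$-leaf $E$. Taking a boundary point of the fixed set in $I(E)$, we find a $u$-leaf $L$ containing a fixed line, and an interval $[L,L']$ that $g$ or $g^{-1}$ contracts to $L$.

After inverting $g$ and reversing orientations as needed, we may assume that $L'>L$, that $g^{-1}$ contracts $[L,L']$, and that $g$ moves the fixed line forward.

Then $g$ moves every fixed line of $L$ forward. Indeed, the iterates of a compact transversal joining two fixed lines must go to one end of the band between them. Consequently, if $g^{-n}m$ converges to a fixed line of $L$, then $m$ is forward asymptotic to that line.

**Step 1.** *The fixed set of $g$ in $J(L)$ is compact, and $g^nb$ converges to a point of it for every $b\in J(L)$.*

Otherwise there is a half-line $B\subset J(L)$, bounded by a fixed point, such that $g^{-n}b$ converges in $J(L)$ for every $b\in B$. Choose a nonempty open set $W$ of lines $(a,b)$ with $a\in(L,L')$ and $b\in B$. Every line in $W$ is forward asymptotic to a fixed line of $L$. So is every line in the half-plane of $L$ over $B$.

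By (M), some line of this half-plane belongs to a translate $\gamma W$. It is then asymptotic both to a fixed line $m_1\subset L$ and to $\gamma m_2$, for a fixed line $m_2\subset L$. Lifts of closed orbits that are asymptotic coincide, so $\gamma L=L$. But no line of $W$ lies in $L$. This is a contradiction.

**Step 2.** *There is $\delta>0$ such that no backward ray stays within $\delta$ of a $u$-leaf other than its own.*

Let $\tau\subset L$ be a compact transversal crossing a neighborhood of the fixed lines. By Step 1, every backward ray in $L$ crosses $g^{-n}\tau$ for all large $n$. If $L''$ is reached from $L$ by a positive transversal, then $g^{-n}L'$ separates $L$ from $L''$ for large $n$. Hence

$$d(g^{-n}\tau,L'')\ge d(\tau,L')>0. \tag{1}$$

Now suppose that a backward ray in $L_1$ stays within a very small $\delta$ of $L_2\neq L_1$. By minimality, a translate of $L$ lies strictly between $L_1$ and $L_2$. Its intersection with the $s$-leaf of the ray contains a backward ray that stays very close to both $L_1$ and $L_2$. This contradicts (1).

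**Step 3.** *Lines in an $s$-leaf are forward asymptotic.*

Take $\delta$ smaller than the size of foliation charts. For each $\delta'\in(0,\delta)$ there is $T$ such that an arc of a line of length $T$ that stays within $\delta$ of a $u$-leaf ends within $\delta'$ of it. Otherwise, translates of longer and longer arcs would converge to a ray contradicting Step 2.

So a line that passes sufficiently close to a $u$-leaf stays close to it in forward time and converges to it. Hence nearby lines in an $s$-leaf are forward asymptotic. By connectedness, all lines in an $s$-leaf are.

By Step 1, $L$ also contains both fixed and non-fixed lines. Steps 2 and 3 therefore hold with the foliations exchanged, for one of the two directions of time. If this were the same direction, all lines in $\widetilde M$ would be forward asymptotic. That is false for distinct translates of a fixed line. This proves (a).

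### Case II: an element that fixes one line fixes all lines

The subgroup $N$ fixing all lines is cyclic, since it acts freely and discretely on each line. For any leaf $L$, the group $\operatorname{Stab}(L)/N$ acts freely on the interval of lines of $L$, so it is abelian. Thus $\operatorname{Stab}(L)$ is both free and solvable. Hence **all leaf stabilizers are cyclic**, possibly trivial.

Suppose that one of the foliations has no holonomy. Its leaf space is $\mathbb R$ by (F3), and each element of $G$ acts on it either trivially or freely. By Hölder's theorem, $G$ has a cyclic normal subgroup with abelian quotient. The centralizer of this subgroup is nilpotent and has index at most two, so (b) holds.

Assume now that both foliations have holonomy. We prove (c).

Call $(L,g)$ a *spiral pair* if $L$ is a $u$-leaf, $g$ generates $\operatorname{Stab}(L)$, and $g^{-1}$ contracts a one-sided neighborhood of $L$ to $L$. Such pairs exist: take an element with nontrivial holonomy, and a fixed endpoint of an interval of leaves that it moves.

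No nontrivial power of $g$ lies in $N$, so $N=1$, and $G$ acts freely on the set of lines. Therefore $g$ moves all of $J(L)$ in one direction. We call this direction the *sign* of the pair.

Choose a $g$-invariant curve $\lambda\subset L$ meeting each line of $L$ exactly once. It projects to a simple closed curve in $M$. On the contracting side, attach to this curve a continuous family of short arcs that lie in leaves of $\mathcal F^s$ and are transverse to $\mathcal F^u$. They form a compact embedded annulus $A$. The nearby leaves of $\mathcal F^u$ trace spirals on $A$ converging to the curve.

Fix a small open segment of one attaching arc, near the curve, that meets each spiral at most once. Call the lifts of the spirals starting on this segment *$A$-rays*. They have the following properties.

- They miss all translates of $\lambda$.
- Each crosses, monotonically, the $s$-leaves of a terminal half-line of some translate of $J(L)$. Here "terminal" refers to the sign of the pair.
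- Distinct $A$-rays in one $u$-leaf lie in distinct lifts of $A$, so they are a uniform distance apart.

**Step 1.** *An $A$-ray in a leaf $a$ crosses a terminal half-line of $J(a)$.*

Otherwise the lines that it crosses converge to a line of $a$. Take a section $S$ through that line. Far points of the ray lie on lines meeting $S$, and their flow time from $S$ tends to $+\infty$ or to $-\infty$, say $+\infty$. By continuity and connectedness, the same holds for all nearby rays in the same lift of $A$.

By (M), a translate of one of these rays starts in the half-plane of $L$ behind $\lambda$. The lines that it crosses converge, while its flow time tends to $+\infty$. So it is eventually ahead of $\lambda$. It must then cross $\lambda$, which is impossible.

**Step 2.** *Any two intervals $J(a)$ share a terminal half-line, and $\mathcal L^u\cong\mathbb R$.*

Every $u$-leaf contains an $A$-ray, and the nearby leaves contain rays from the same lift of $A$. By Step 1, the equivalence relation of sharing a terminal half-line has open classes. So there is only one class. In particular, any two $u$-leaves lie in a common interval $I(E)$, and $\mathcal L^u$ is Hausdorff.

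**Step 3.** *All spiral pairs have the same sign.*

Suppose that there are pairs of both signs, with annuli $A_+$ and $A_-$. We can make their base curves disjoint, pushing one along the flow if necessary. Taking the annuli thin, we make them disjoint too.

In the leaf $L$ of the positive pair, use flow coordinates $\lambda\times\mathbb R\cong\mathbb R^2$ with $g(x,t)=(x+1,t)$. By (M), the half-plane $t>0$ contains an $A_+$-ray and an $A_-$-ray. By Step 1, these are the graphs of positive functions $p$ on $[x_0,\infty)$ and $q$ on $(-\infty,x_1]$.

The images of either ray under the powers of $g$ are uniformly separated. Hence $p(x_1+n)\to\infty$ and $q(x_0-n)\to\infty$. For large $n$, the function $p(x)-q(x-n)$ therefore changes sign on $[x_0,x_1+n]$. So $A_+$ meets $A_-$, a contradiction.

**Step 4.** *Every $k\neq1$ has at most one fixed point in $\mathcal L^u$.*

The element $k$ acts nontrivially, since otherwise it would be a power of $g$.

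Its fixed set has empty interior. If not, minimality gives a boundary point $a$ and $\gamma\in G$ with $\gamma a$ in the interior. The elements $k$ and $\gamma k\gamma^{-1}$ lie in the cyclic group $\operatorname{Stab}(\gamma a)$, so they have the same fixed set. But $\gamma a$ is an interior point for one and a boundary point for the other.

So if $k$ has two fixed points, the complement of its fixed set has a bounded component $(a_1,a_2)$. One endpoint attracts and the other repels. By Step 2, $k$ moves $J(a_1)$ and $J(a_2)$ in the same direction. Thus $a_1$ and $a_2$ give spiral pairs of opposite signs, contradicting Step 3.

**Step 5.** *Conclusion.*

The same arguments apply to $\mathcal F^s$. By Solodov's theorem, $G$ acts faithfully on each leaf space as a nonabelian affine group. Such a group contains a dense group of translations.

Orient $\mathcal L^s$ so that the sign is positive. By Step 2, all the intervals $J(a)$ have the same supremum. This supremum is $G$-invariant, so it is infinite. Write $J(a)=(\psi(a),\infty)$. Likewise, the intervals $I(b)=\{a:\psi(a)<b\}$ are all unbounded on a common side. So $\psi$ is monotone and equivariant.

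The set $\{\psi=-\infty\}$ is an invariant interval, so it is empty or everything. In the second case, $g$ acts freely on $J(L)=\mathcal L^s$. It is then a translation and commutes with its conjugates. These all fix $L$, so $G$ fixes $L$ by Step 4, contrary to minimality.

Hence $\psi$ is real-valued. Since both actions are minimal, it has no jumps and no intervals of constancy, and it is a homeomorphism. Identifying $\mathcal L^u$ with $\mathcal L^s$ by $\psi$ gives (c). ∎

## 5. Theorem A in the oriented case

In this section, $f$ satisfies the hypotheses of Theorem A, the three bundles are oriented, and $Df$ preserves their orientations. Write $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$.

A *branching foliation* is a $G$-invariant family of properly embedded planes in $\widetilde M$, tangent to a given plane field. The planes cover $\widetilde M$, they may touch but do not cross, and the family is closed under limits. We use the following theorem [BI, Theorems 4.1 and 7.2]; see [BFP, §3] for the bijection between leaves.

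**Theorem** (Burago–Ivanov). *There are $f$-invariant branching foliations $\mathcal W^{cs}$ and $\mathcal W^{cu}$ tangent to $E^{cs}$ and $E^{cu}$. Every such branching foliation has arbitrarily good approximations in the following sense. There is a Reebless foliation, with $C^1$ leaves and continuous tangent planes, and an equivariant order-preserving homeomorphism $L\mapsto L^*$ from its lifted leaf space to that of the branching foliation, such that $L$ is uniformly $C^1$-close to $L^*$.*

Thus, for a fixed smooth transverse line field $Z$, the leaf $L$ is the graph over $L^*$, along $Z$, of a $C^1$-small function.

Let $\mathcal F^s$ and $\mathcal F^u$ be sufficiently good approximations of any invariant pair $\mathcal W^{cs},\mathcal W^{cu}$. Let $\phi$ be the flow along their intersection. A lift $\tilde f$ acts on both leaf spaces.

### The maps $h$ and $\beta$

Fix a smooth family of small discs $D_x$ centered at the points $x\in M$ and transverse to $E^c$, and lift it to $\widetilde M$. For $x\in L\cap E$, let $\tilde h(x)$ be the unique point of $D_x\cap L^*\cap E^*$.

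This map is continuous, equivariant and close to the identity. By the implicit function theorem, it is $C^1$ along lines, with speed close to $1$. So it maps each line diffeomorphically onto a component of $L^*\cap E^*$, which is tangent to $E^c$. Conversely, by uniform transversality, each such component is the image of exactly one line of $L\cap E$. Hence

$$x\longmapsto (L,E,\tilde h(x))$$

is a homeomorphism from $\widetilde M$ onto $\{(L,E,y):y\in L^*\cap E^*\}$.

The map $\tilde f$ acts on this space of triples. Transporting its action to $\widetilde M$ and projecting to $M$, we get a homeomorphism $\beta$ that preserves both foliations and the oriented orbits of $\phi$, and satisfies $f\circ h=h\circ\beta$.

It remains to prove that $\phi$ is Anosov.

**Lemma 5.1.** *Suppose $\mathcal L^s\cong\mathbb R$. Let $\theta(a,b)$ be a continuous function on the set of intersecting pairs, strictly increasing in $b$, such that $\theta\circ\gamma-\theta$ is constant for each $\gamma\in G$. Then for some $a,b,b'$, the sequence $\theta(\tilde f^n(a,b'))-\theta(\tilde f^n(a,b))$ is unbounded.*

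*Proof.* Unstable curves cross the leaves of $\mathcal W^{cs}$ in strictly monotone order. Orient them so that $b$ increases. If a unit unstable arc in $a^*$ runs from $b^*$ to $b'^*$, then $\theta(a,b')-\theta(a,b)>0$.

The space of such configurations is compact modulo $G$, so this difference is at least some $\kappa>0$. An unstable arc of length at least $k\in\mathbb N$ thus gives a difference of at least $k\kappa$. Now iterate any unstable arc. ∎

**Lemma 5.2.** *The foliations $\mathcal F^s$ and $\mathcal F^u$ are minimal.*

*Proof.* We treat $\mathcal F^s$; for $\mathcal F^u$, use $f^{-1}$. By (F2), the union of all minimal sets is closed. It defines a closed subset $\Sigma\subset\mathcal L^s$, invariant under $G$ and $\tilde f$.

The planes $E^*$ with $E\in\Sigma$ project to a nonempty compact invariant set $\Lambda$. The union of the short open unstable arcs centered on $\Lambda$ is an open set, and $f^{-1}$ maps its closure into it. By chain transitivity, this set is $M$. Iterating gives $\Lambda=M$.

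Suppose that $\Sigma$ omits an interval $[E_1,E_2]$. Since $E_1^*\neq E_2^*$, some $Z$-curve meets these planes at distinct points. A point strictly between them lies only on leaves of that interval, contradicting $\Lambda=M$.

So the minimal sets cover $M$. By (F2) and connectedness, either $\mathcal F^s$ is minimal or all its leaves are compact. In the second case, it is a fibration over a circle. Then $G$ acts on $\mathcal L^s=\mathbb R$ by integer translations, and $\tilde f$ acts as the lift of a circle homeomorphism. This contradicts Lemma 5.1 with $\theta(a,b)=b$. ∎

**Lemma 5.3.** *Property (N) holds.*

*Proof.* Choose $\varepsilon$ small, and take approximations with $d(h,\mathrm{id})<\varepsilon$. Suppose that $c,c'$ and $g$ violate (N), say in a $u$-leaf $L$. Then $g\ne1$ and $gL=L$.

The arcs $\tilde h(c)$ and $\tilde h(c')$ are transverse to the unstable foliation of the plane $L^*$, and their corresponding endpoints are $3\varepsilon$-close. Slightly lengthen or shorten $\tilde h(c')$ so that corresponding endpoints lie on the same unstable leaves. The modified arc still contains $g\tilde h(c)$.

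The two arcs now cross the same compact interval of unstable leaves of $L^*$, and $g$ maps this interval into itself. So $g$ fixes an unstable leaf. This leaf projects to a closed unstable leaf in $M$, which is impossible. In an $s$-leaf, use the stable foliation instead. ∎

We can now apply Theorems 1 and 2. Alternative (b) contradicts exponential growth.

In alternative (c), $\tilde f$ preserves the relation $a<b$, so it acts on both leaf spaces by the same homeomorphism. This homeomorphism normalizes a dense group of translations, so it is affine. Then $\theta(a,b)=\log(b-a)$ contradicts Lemma 5.1.

Therefore (a) holds, and Theorem A is proved in the oriented case. ∎

## 6. Removing the orientation assumptions

We use the following standard description of the weak leaves of a topological Anosov flow whose weak foliations have $C^1$ leaves [BFP, §5].

**(Q)** Lifted weak unstable leaves are uniformly quasi-isometric to $\mathbb H^2$. The orbits in such a leaf are uniform quasigeodesics with a common backward endpoint. Every other ideal point is the forward endpoint of exactly one orbit. A deck transformation that preserves the leaf preserves an orbit in it.

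**Proposition 6.1.** *In the setting of §5, the invariant branching foliations $\mathcal W^{cs}$ and $\mathcal W^{cu}$ are unique.*

*Proof.* By symmetry, it suffices to fix $\mathcal W^{cu}$ and compare two choices $\mathcal W^{cs}_1,\mathcal W^{cs}_2$. By §5, they give topological Anosov flows $\phi^1,\phi^2$ with the same weak unstable foliation $\mathcal F^u$.

Let $\mathcal C_i$ be the family of curves $L^*\cap E^*$, with $L^*\in\mathcal W^{cu}$ and $E^*\in\mathcal W_i^{cs}$, oriented by $\phi^i$. Each family is invariant under $\tilde f$ and closed under limits. In each $L^*$, its curves are backward asymptotic and satisfy (Q).

**Step 1.** *The two flows orient $E^c$ in the same way.*

By §4, some $g\ne1$ moves a line of $\phi^1$ forward along itself. Let $L$ be the $u$-leaf of this line. By (Q), $g$ also preserves a line of $\phi^2$ in $L$. For either flow, $g$ moves the line forward exactly when $g^{-1}$ contracts $\mathcal L^u$ near $L$. So we get curves $c_i\in\mathcal C_i$ in $L^*$, both moved forward by $g$.

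Suppose that the orientations of $E^c$ are opposite. If $x\in c_1\cap c_2$, follow $c_1$ from $x$ to $gx$, and then $c_2$ back to $x$. This is a closed transversal to the unstable foliation of the plane $L^*$, which is impossible.

So $c_1$ and $c_2$ project to disjoint circles bounding an annulus in $L^*/g$. With a suitable orientation, $E^u$ points inward along both. The Poincaré–Bendixson theorem gives a closed unstable leaf, again a contradiction.

**Step 2.** *If $c_1\in\mathcal C_1$ and $c_2\in\mathcal C_2$ lie in one leaf of $\mathcal W^{cu}$ and have the same ordered endpoints, then $c_1=c_2$.*

Say that a point is *between* the two curves if it lies strictly to the left of one and strictly to the right of the other. By the Morse lemma, such points are within a uniform distance of both curves.

If $c_1\ne c_2$, some unstable arc lies between them. Apply $\tilde f^n$, translate the midpoint of the image arc into a compact set, and pass to a limit. Sides are preserved in the limit, and by transversality the limiting unstable leaf misses both limiting curves. So we may assume that a complete unstable leaf $u$ lies between $c_1$ and $c_2$.

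By Step 1, the curves of both families cross $u$ toward the same side $P$. Each crosses at most once. Take $z\in u$. The curve $c_i$ stays a positive distance from $u$, by uniform transversality. It is backward asymptotic to the curve of $\mathcal C_i$ through $z$. Hence $c_i$ misses $P$.

It follows that all of $P$ lies between $c_1$ and $c_2$. The forward ray from $z$ of a curve of $\mathcal C_1$ then stays a bounded distance from $c_1$. By (Q), this curve is $c_1$. But $z\notin c_1$, a contradiction.

**Step 3.** *Conclusion.*

In the leaf $L^*$ of Step 1, the common backward endpoint of either family is the repelling fixed point of $g$. By (Q) and Step 2, the two families agree in $L^*$. The translates of $L$ are dense, so taking limits gives $\mathcal C_1=\mathcal C_2$.

Finally, $\mathcal C_i$ determines $\mathcal W^{cs}_i$, because a leaf $E^*$ is the union of the curves of $\mathcal C_i$ that are forward asymptotic to a given curve $c=L^*\cap E^*$. Indeed, all the curves of $E^*$ are forward asymptotic to $c$. Conversely, if $L'^*\cap E'^*$ is forward asymptotic to $c$, then so is $L^*\cap E'^*$, by transversality. Then (Q) forces $E'=E$. ∎

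*Proof of Theorem A.* Let $\hat M\to M$ be the finite cover corresponding to the kernel of the orientation homomorphism $\pi_1(M)\to\{\pm1\}^3$ of the three bundles. This kernel is $f$-invariant, so $f$ lifts to a map $F$ of $\hat M$. A deck transformation of this cover is determined by its effect on the three orientations, so $F$ commutes with the deck group. The map $F^2$ preserves the orientations.

The map $F^2$ is also chain-transitive. On a connected compact space, chain transitivity is equivalent to every point lying on arbitrarily fine closed pseudo-orbits. This property passes to finite covers and to iterates, by traversing a pseudo-orbit several times.

By Proposition 6.1, $F^2$ has unique invariant branching foliations. They are therefore preserved by $F$ and by the deck group.

Next we make the approximations invariant under the deck group. (Hammerlindl observed that co-orientability is unnecessary for the approximation theorem, as reported in [FP].) Choose the line field $Z$ on $M$, and take an approximation on $\hat M$. Its images under the deck group are finitely many approximations of the same branching foliation. Over each plane $L^*$, replace the corresponding graphs by their average, using arclength along $Z$.

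On a lifted $Z$-curve, each approximation gives an increasing homeomorphism from the interval of branching leaves meeting the curve onto the curve. An average of such homeomorphisms is again one. So the averaged graphs form a foliation. It is still an approximation, and it is invariant under the deck group.

Apply §5 to $F^2$ with these approximations. The resulting flow $\phi$ is a topological Anosov flow. Its forward direction is the one in which the lines of an $s$-leaf converge. The deck group preserves this direction, so $\phi$ descends to $M$.

Choose the discs $D_x$ on $M$, and define $h$ and $\beta$ as in §5, now using a lift of $f$ itself. Both maps descend to $M$, and $f\circ h=h\circ\beta$. The homeomorphism $\beta$ preserves each weak foliation, so it also preserves the direction of the flow. The map $h$ is close to the identity, hence homotopic to it, and it has the required properties along orbits and weak leaves. ∎

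## References

- **[BaFP]** T. Barbot, S. Fenley, R. Potrie, *On transverse $\mathbb R$-covered minimal foliations*, preprint.
- **[BFFP]** T. Barthelmé, S. Fenley, S. Frankel, R. Potrie, *Partially hyperbolic diffeomorphisms homotopic to the identity in dimension 3, II: Branching foliations*, Geom. Topol. 27 (2023).
- **[BFP]** T. Barthelmé, S. Fenley, R. Potrie, *Collapsed Anosov flows and self orbit equivalences*, Comment. Math. Helv. 98 (2023); arXiv:2008.06547.
- **[BGHP]** C. Bonatti, A. Gogolev, A. Hammerlindl, R. Potrie, *Anomalous partially hyperbolic diffeomorphisms III: Abundance and incoherence*, Geom. Topol. 24 (2020).
- **[BI]** D. Burago, S. Ivanov, *Partially hyperbolic diffeomorphisms of 3-manifolds with abelian fundamental groups*, J. Mod. Dyn. 2 (2008).
- **[Bo]** J. Bowden, *Approximating $C^0$-foliations by contact structures*, Geom. Funct. Anal. 26 (2016); arXiv:1509.07709.
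- **[BW]** C. Bonatti, A. Wilkinson, *Transitive partially hyperbolic diffeomorphisms on 3-manifolds*, Topology 44 (2005).
- **[CC]** A. Candel, L. Conlon, *Foliations I, II*, Amer. Math. Soc., 2000 and 2003.
- **[FP]** S. Fenley, R. Potrie, *Partially hyperbolic diffeomorphisms, ergodicity, and transverse foliations in dimension 3*, arXiv:2510.15176.
- **[FP1]** S. Fenley, R. Potrie, *Intersection of transverse foliations in 3-manifolds: Hausdorff leafspace implies leafwise quasi-geodesic*, arXiv:2310.05176.
- **[FP2]** S. Fenley, R. Potrie, *Partial hyperbolicity and pseudo-Anosov dynamics*, arXiv:2102.02156.
- **[FP3]** S. Fenley, R. Potrie, *Transverse minimal foliations on unit tangent bundles and applications*, arXiv:2303.14525.
- **[FU]** Z. Feng, R. Ures, *Accessibility of collapsed Anosov flows*, arXiv:2611.06210.
- **[G]** É. Ghys, *Groups acting on the circle*, Enseign. Math. 47 (2001).
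- **[HH]** G. Hector, U. Hirsch, *Introduction to the Geometry of Foliations, Part B*, Vieweg, 1983.
- **[HP]** A. Hammerlindl, R. Potrie, *Classification of partially hyperbolic diffeomorphisms in 3-manifolds with solvable fundamental group*, J. Topol. 8 (2015).
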